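\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
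\DeclareMathOperator{\res}{res}

\begin{document}
\title[Generalized Heegner cycles and elevated rank]{Generalized Heegner cycles without complex multiplication and families of elevated rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized Heegner cycles of Bertolini--Darmon--Prasanna when the auxiliary elliptic curve $E$ has no complex multiplication. They give Selmer classes for $f\otimes\Sym^{k-2}E$, and the root number of this motive can be $+1$ for all $E$ at once. For Ramanujan's form $\Delta$ we prove that the $691$-adic Bloch--Kato Selmer group of $\Delta\otimes\Sym^{10}E$ has dimension at least $2$ for every elliptic curve $E/\Q$ outside finitely many $j$-invariants, although this non-isotrivial family has generic rank $1$. There are such families in every weight $k\ge12$ divisible by $4$. In weight $4$ we also prove the analytic counterpart, for elliptic curves with a rational $5$-isogeny.
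\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a newform of weight $k=n+2$. The generalized Heegner cycles of Bertolini, Darmon and Prasanna \cite{BDP} lie on the product $\cE^n\times E^n$ of a Kuga--Sato variety and a power of an elliptic curve $E$ with complex multiplication. Brooks \cite{Brooks} transported them to Shimura curves. Masdeu \cite{Masdeu} and Longo--Pati \cite{LP}, building on Iovita--Spiess \cite{IS}, computed their Abel--Jacobi images at a prime where the Shimura curve is a Mumford curve, and related them to derivatives of $p$-adic $L$-functions. In all these works complex multiplication splits the motive into anticyclotomic twists of $f$. Each twist has root number $-1$, and a non-zero Heegner class is expected to span its Selmer group; see \cite{CH} for theorems of this kind.

The cycle attached to the identity of $E$ makes sense for any elliptic curve with the right level structure. Without complex multiplication the motive $f\otimes\Sym^nE$ is irreducible, and one may ask what the cycle says about its Selmer group and its $L$-function. Related constructions are the self-points of Wuthrich \cite{Wu} in weight $2$, and the cycles on $E^3$ studied by Buhler--Schoen--Top \cite{BST} and Shnidman--Sweeting \cite{SS}. The last paper observes numerically that its cycles come with central zeros of symmetric cube $L$-functions of sign $+1$.

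We show that the answer is quite different from the CM case: the cycle is almost always non-zero, but for suitable $f$ it \emph{never} spans a non-zero Selmer group. A family is said to have \emph{elevated rank} if all but finitely many of its rational fibres have larger rank than the generic fibre. Cassels and Schinzel \cite{CS} found an isotrivial family of elliptic curves over $\Q$ with this property, granting the parity conjecture. Conrad, Conrad and Helfgott \cite{CCH} showed that standard conjectures rule out non-isotrivial examples among elliptic curves over $\Q$. We prove unconditionally that generalized Heegner cycles give non-isotrivial families of elevated Selmer rank, parametrized by all elliptic curves over $\Q$.

Let $V_f$ be the self-dual twist of a $p$-adic Galois representation of $f$, and put
\[V_{f,E}=V_f\otimes\Sym^n(V_pE)(-n/2).\]
The \emph{generic rank} of this family is the dimension of its first cohomology over sufficiently small open subsets of the moduli space (\S\ref{sec:universal}). We say that $f$, of level $N$, is \emph{Eisenstein} at a prime $\mathfrak p\mid p$ of its coefficient field if $p\nmid 2N$ and
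\[a_\ell(f)\equiv1+\ell^{k-1}\pmod{\mathfrak p}\qquad\text{for all primes }\ell\nmid N.\]
We state the first result over $\Q$; Theorem \ref{thm:levelone} treats all number fields.

\begin{theorem}\label{thmA}
Let $f$ be an eigenform of level $1$ and weight $k\equiv0\pmod4$ which is Eisenstein at $\mathfrak p$, and let $V_f$ be its $\mathfrak p$-adic representation. Such a pair exists for every $k\geq12$ divisible by $4$; the first is $(\Delta,691)$.
\begin{enumerate}
\item The family $V_{f,E}$ has generic rank $1$.
\item For every elliptic curve $E/\Q$, the root number of $V_{f,E}$ is $+1$ and $\dim H^1_f(\Q,V_{f,E})$ is even.
\item For every $E/\Q$ outside finitely many $j$-invariants, $\dim H^1_f(\Q,V_{f,E})\geq2$.
\end{enumerate}
\end{theorem}

In weight $4$ we can also treat the complex $L$-function, whose centre is $s=3$.

\begin{theorem}\label{thmB}
Let $f=\eta(z)^4\eta(5z)^4$ be the newform of weight $4$ and level $5$, and let $E$ run over the elliptic curves over $\Q$ with a rational $5$-isogeny. The family $V_{f,E}$ has generic rank $1$. Outside finitely many $j$-invariants,
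\[L(f\otimes\Sym^2E,3)=0,\]
and if in addition $E$ is semistable at $5$, then both
\[\ord_{s=3}L(f\otimes\Sym^2E,s)\qquad\text{and}\qquad\dim H^1_f(\Q,V_{f,E})\quad(\text{for }p=13)\]
are even and at least $2$.
\end{theorem}

This has an elementary consequence. Write $\sum a_E(r)q^r$ for the newform of $E$.

\begin{corollary}\label{corC}
For all but finitely many semistable elliptic curves $E/\Q$ with a rational $5$-isogeny and conductor $N_E$ prime to $5$,
\[\sum_{d\mid N_E}\frac1d\sum_{\substack{r,s\ge1\\ r+5s=d}}a_E(r)\,a_E(s)=0.\]
\end{corollary}

For example, in conductor $11$ one finds $a_E(6)a_E(1)+a_E(1)a_E(2)=2-2=0$.

The Abel--Jacobi images of our cycles are the specializations of one class on the modular curve, so the open image theorem of Cadoret--Tamagawa \cite{CT} shows that almost all of them are non-zero. The second Selmer class comes from a parity theorem. We prove it with Nekov\'a\v r's Selmer complexes \cite{Nek}, the Eisenstein congruence playing the role of the isogeny in the work of Coates--Fukaya--Kato--Sujatha \cite{CFKS}. For Theorem \ref{thmB} we prove a finer, local non-vanishing theorem. We then pair the cycle with the diagonal classes of Bertolini--Seveso--Venerucci \cite{BSV}, following the global duality argument of Darmon--Rotger \cite{DR}.

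Two predictions remain unproved. The Beilinson--Bloch--Kato conjectures imply that the second Selmer class comes from a second cycle, which we do not construct. They also imply that $L(\Delta\otimes\Sym^{10}E,11)=0$ for all $E/\Q$ outside finitely many $j$-invariants; we prove such a statement only in weight $4$. We do not determine the finite exceptional sets.

\section{Modular curves}

This section fixes notation. Let $N$ be a square-free positive integer, let $k\geq4$ be even, and put $n=k-2$ and $m=n/2$. Let $p\nmid 2N$ be a prime. The representation $\Q_p(1)$ has Hodge--Tate weight $1$, and $h^i$ denotes the dimension of $H^i$.

\subsection{Moduli of elliptic curves}
Let $\cY/\Q$ be the moduli stack of pairs $(E,C)$, with $E$ an elliptic curve and $C$ a cyclic subgroup of order $N$. Its fundamental group sits in an exact sequence
\[1\longrightarrow\bar\pi\longrightarrow\pi\longrightarrow G_\Q\longrightarrow1,\]
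where $\bar\pi$ is the profinite completion of $\Gamma_0(N)$. Fix a prime $M\geq5$ not dividing $Np$. Adding a point of order $M$ gives a finite \'etale cover $Y\to\cY$ by a geometrically connected curve. Let $\iota\colon Y\hookrightarrow X$ be its compactification and $\cE\to Y$ the universal elliptic curve. A bar denotes base change to $\bar\Q$.

Let $L/\Q_p$ be a finite extension, which we enlarge when convenient. For an elliptic curve $E$ put
\[W_E=\Sym^n(V_pE)(-m)\otimes L.\]
This is an orthogonal representation of dimension $n+1$ and trivial determinant, and it is unchanged by quadratic twists of $E$. These representations are the stalks of a local system $\W$ on $\cY$, which has no non-zero invariants under any open subgroup of $\bar\pi$.

\subsection{Modular forms}\label{sec:forms}
Let $f=\sum a_r(f)q^r$ be a newform in $S_k(\Gamma_0(N))$, with coefficients embedded in $L$. Let $V_f$ be the two-dimensional representation on which an arithmetic Frobenius at $\ell\nmid Np$ has trace $\ell^{-m}a_\ell(f)$. It is absolutely irreducible, with determinant $L(1)$ and Hodge--Tate weights $m+1$ and $-m$. Its dual occurs exactly once in the parabolic part of $H^1(\bar\cY,\W)$. We fix an embedding
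\begin{equation}\label{eq:embedding}
V_f^\vee\hookrightarrow H^1(\bar\cY,\W).
\end{equation}

We shall use a $G_{\Q_\ell}$-stable line $V_{f,\ell}^+\subset V_f$, with quotient $V_{f,\ell}^-$, in the following cases.
\begin{itemize}
\item If $\ell\nmid Np$, it is any eigenline of Frobenius.
\item If $\ell\mid N$, it is the line fixed by inertia. Then $V_{f,\ell}^-$ is unramified, and Frobenius acts on it by $\ell^{-m}a_\ell(f)=\pm1$.
\item If $\ell=p$ and $f$ is ordinary, that is, $a_p(f)$ is a unit, it is the line which is an unramified twist of $L(m+1)$. Then $V_{f,p}^-$ is an unramified twist of $L(-m)$.
\end{itemize}
A form which is Eisenstein at the prime given by the embedding is ordinary, since $a_p(f)\equiv1$.

\section{The generalized Kuga--Sato motive}

\subsection{Definition}\label{sec:motive}
Let $E$ be an elliptic curve over a number field $F$, and let $\cE^n$ be the smooth projective Kuga--Sato variety over $X$. The projector $\epsilon$ on $\cE^n\times E^n$ of \cite[\S2]{BDP} is built from permutations, sign changes and translations, so its definition does not involve complex multiplication. It cuts out cohomology in degree $2n+1$ only, and
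\[\epsilon H^{2n+1}\bigl(\overline{\cE^n\times E^n},L(n+1)\bigr)=H^1(\bar X,\iota_*\W)(1)\otimes W_E.\]
By Poincar\'e duality, \eqref{eq:embedding} gives a projection of this space onto
\[V_{f,E}=V_f\otimes W_E.\]
This representation has a perfect alternating pairing with values in $L(1)$.

\begin{remark}
If $E$ has no complex multiplication, $V_{f,E}$ is absolutely irreducible. Indeed, by theorems of Ribet and Serre both $V_f$ and $V_pE$ have Zariski dense image in $\PGL_2$. Their adjoint representations have different Hodge--Tate weights, so by Goursat's lemma the joint image is dense in $\PGL_2\times\PGL_2$.
\end{remark}

\subsection{The \'etale realization}
Let $W$ be $W_E$ or, when $k=4$, the representation $(V_pE)^{\otimes2}(-1)\otimes L=W_E\oplus L$. Put $V=V_f\otimes W$. For a place $v\mid\ell$ of $F$ put $V_v^\pm=V_{f,\ell}^\pm\otimes W$. The subspace $V_v^+$ is Lagrangian.

\begin{lemma}\label{lem:local}
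Let $v$ be a finite place of $F$.
\begin{enumerate}
\item $H^0(F_v,V)=0$. If $v\nmid p$ then $H^1(F_v,V)=0$, and if $v\mid p$ then $H^1_g(F_v,V)=H^1_f(F_v,V)$.
\item Suppose $f$ is ordinary. If $v\nmid N$ then $H^0(F_v,V_v^-)=0$, and if $v\mid p$ then $H^1_f(F_v,V)$ is the image of $H^1(F_v,V_v^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Weil--Deligne representations of $V_f$ and $V_pE$ at $v$ are pure of weight $-1$, and hence so is that of $V$. Thus Frobenius has weights $\le-1$ on the kernel of monodromy. It follows that $H^0(F_v,V)=0$, and that $D_{\rm cris}(V)^{\varphi=1}=0$ if $v\mid p$. Since $V\simeq V^\vee(1)$, part (1) follows from local duality, the Euler characteristic formula and \cite[\S3]{BK}.

If $v\nmid N$, the Frobenius weight of $V_{f,\ell}^-$ is $-1$, while all Frobenius weights of $W$ are even. So $H^0(F_v,V_v^-)=0$. Now let $v\mid p$ and put $d=[F_v:\Q_p]\dim W$. The Hodge--Tate weights of $W$ lie in $[-m,m]$, so those of $V_v^+$ are $\geq1$ and those of $V_v^-$ are $\le0$. Hence $H^1_f(F_v,V_v^+)$ and $H^1_f(F_v,V)$ have dimension $d$. So does $H^1(F_v,V_v^+)$, because $H^2(F_v,V_v^+)$ is dual to $H^0(F_v,V_v^-)=0$. The same vanishing shows that $H^1(F_v,V_v^+)$ injects into $H^1(F_v,V)$, and (2) follows.
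\end{proof}

\subsection{Root numbers}
The root number $\varepsilon(V_{f,E})$ is the product of the local constants attached to the Weil--Deligne representations and to the Hodge numbers \cite{Tate}. For $F=\Q$ it is the sign in the functional equation of $L(f\otimes\Sym^nE,s)$, which is a Rankin--Selberg $L$-function by \cite{NT}. Let $r_1$ and $r_2$ be the numbers of real and complex places of $F$.

\begin{proposition}\label{prop:root}
The local root number of $V_{f,E}$ is $+1$ at finite places $v\nmid N$, is $(-1)^{k/2}$ at real places, and is $-1$ at complex places. In particular, if $N=1$ then
\[\varepsilon(V_{f,E})=(-1)^{r_1k/2+r_2}\qquad\text{for every }E/F.\]
\end{proposition}

\begin{proof}
At $v\nmid N$ the Frobenius-semisimplified Weil--Deligne representation of $V_f$ is $\mu\oplus\mu^{-1}(1)$ with $\mu$ unramified. So that of $V_{f,E}$ is $U\oplus U^\vee(1)$ with $U=\mu\otimes W_E$, and its root number is $(\det U)(-1)=\mu(-1)^{n+1}=1$.

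The Hodge types $(a,b)$ of $V_{f,E}$ with $a<b$ have $b-a=1,3,\dots,2k-3$, each once. Such a type contributes $i^{b-a+1}$ at a real place and $-1$ at a complex place. The products are $(-1)^{k(k-1)/2}=(-1)^{k/2}$ and $(-1)^{k-1}=-1$.
\end{proof}

The bad reduction of $E$ away from $N$ therefore has no effect on the sign. This is why the obstruction of \cite{CCH}, which comes from the primes of multiplicative reduction, disappears.

\section{Generalized Heegner cycles}

\subsection{Definition of the cycles}
Let $y\in Y(F)$, and let $E$ be the fibre of $\cE$ at $y$. The fibre of $\cE^n\times E^n\to X$ at $y$ is $E^n\times E^n$. Let $\Delta_y$ be the image under $\epsilon$ of the diagonal of this fibre. It has codimension $n+1$, and it is null-homologous because $\epsilon H^{2n+2}=0$. When $E$ has complex multiplication, it is the generalized Heegner cycle of the identity isogeny. The \'etale Abel--Jacobi map and the projection of \S\ref{sec:motive} give a class
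\[\AJ_f(\Delta_y)\in H^1(F,V_{f,E}).\]

\subsection{The universal class}\label{sec:universal}
View $\W$ as a representation of $\pi$. The group $\pi$ acts on continuous cocycles $z\colon\bar\pi\to\W$ by $(gz)(\gamma)=g\,z(g^{-1}\gamma g)$, and we have an exact sequence of $\pi$-modules
\begin{equation}\label{eq:cocycles}
0\longrightarrow\W\longrightarrow Z^1(\bar\pi,\W)\longrightarrow H^1(\bar\cY,\W)\longrightarrow0.
\end{equation}

\begin{definition}
Let $\kappa\in\Ext^1_\pi(V_f^\vee,\W)=H^1(\cY,V_f\otimes\W)$ be the pull-back of \eqref{eq:cocycles} by \eqref{eq:embedding}. For $x=(E,C)\in\cY(F)$ put $\kappa_x=x^*\kappa\in H^1(F,V_{f,E})$.
\end{definition}

For $g\in\bar\pi$ one has $(gz-z)(\gamma)=(\gamma-1)z(g)$. Hence the restriction of $\kappa$ to $\bar\pi$, viewed in $\Hom(V_f^\vee,H^1(\bar\cY,\W))$, is the embedding \eqref{eq:embedding}. In particular it is non-zero.

\begin{lemma}\label{lem:AJ}
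If $y\in Y(F)$ lies above $x$, then $\kappa_x=\pm\AJ_f(\Delta_y)$. For every $x\in\cY(F)$, the class $\kappa_x$ lies in $H^1_f(F,V_{f,E})$.
\end{lemma}

\begin{proof}
The class of $\Delta_y$ in its fibre is the identity of $W_E$. As in \cite[\S3]{BDP}, its Abel--Jacobi image is therefore the class of the Gysin sequence
\[0\to H^1(\bar X,\iota_*\W)(1)\to H^1(\bar X-y,\iota_*\W)(1)\to W_E\to0.\]
The Poincar\'e dual of this sequence is the restriction to parabolic cohomology of
\[0\to W_E\to H^1(\bar Y,\{y\};\W)\to H^1(\bar Y,\W)\to0.\]
The middle term classifies torsors trivialized at $y$, so it is $Z^1(\pi_1(\bar Y,y),W_E)$. Restriction of cocycles maps \eqref{eq:cocycles} to this sequence, which proves the first assertion.

Abel--Jacobi images are unramified almost everywhere, and they lie in $H^1_g$ at places above $p$ \cite{NN}. Both conditions can be checked over a finite extension of $F$, over which $x$ lifts to $Y$. Now apply Lemma \ref{lem:local}(1).
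\end{proof}

The next result says that the family has generic rank $1$.

\begin{proposition}\label{prop:generic}
For every dense open $\mathcal U\subset\cY$, the space $H^1(\mathcal U,V_f\otimes\W)$ is the line spanned by $\kappa$.
\end{proposition}

\begin{proof}
Since $H^0(\bar{\mathcal U},\W)=0$, this space injects into $\Hom_{G_\Q}(V_f^\vee,H^1(\bar{\mathcal U},\W))$. Residues embed the quotient of $H^1(\bar{\mathcal U},\W)$ by the parabolic cohomology of $\bar\cY$ into a sum of representations of weight $2$ (from points of $\cY-\mathcal U$) and $n+2$ (from cusps). As $V_f^\vee$ has weight $1$, every homomorphism lands in parabolic cohomology, where $V_f^\vee$ occurs once.
\end{proof}

\subsection{Non-vanishing}
We use the following theorem of Cadoret and Tamagawa \cite[Theorem 1.1]{CT}. Let $\rho$ be a $p$-adic representation of the fundamental group of a smooth geometrically connected curve over $\Q$, and suppose that the Lie algebra of the geometric image is perfect. Then for each $d$, the Galois group of a closed point of degree $\le d$ has open image in the image of $\rho$, with finitely many exceptions.

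\begin{theorem}\label{thm:nonvanishing}
For each $d\geq1$ there is a finite set $\Sigma_d\subset\bar\Q$ such that $\kappa_x\ne0$ whenever $[F:\Q]\le d$, $x=(E,C)\in\cY(F)$ and $j(E)\notin\Sigma_d$.
\end{theorem}

\begin{proof}
The class $\kappa$ defines an extension $0\to V_f\otimes\W\to\rho\to L\to0$ of representations of $\pi_1(Y)$. The Lie algebra of the geometric image is an extension of $\mathfrak{sl}_2(\Q_p)$ by a submodule $\mathfrak n$ of $V_f\otimes\W$. This submodule is a sum of copies of $\Sym^n$ with $n>0$, so $[\mathfrak{sl}_2,\mathfrak n]=\mathfrak n$ and the Lie algebra is perfect.

The point $x$ lifts to $Y$ over a field $F'$ of degree at most $dM^2$. Outside a finite set of $j$-invariants, $G_{F'}$ has open image in the image of $\rho$. If $\kappa_x=0$, this open subgroup fixes a vector lifting $1\in L$. Then $\kappa$ vanishes on an open subgroup of $\bar\pi$, and by corestriction on $\bar\pi$ itself. This is a contradiction.
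\end{proof}

\subsection{Non-vanishing at $p$}
In this subsection $f$ is ordinary. Let $x=(E,C)\in\cY(\Q_p)$, where $E$ has good ordinary or multiplicative reduction. The unramified rank one quotient of $V_pE$ gives a quotient $W_E^-$ of $W_E$, which is an unramified twist of $L(-m)$. Let
\[\kappa_x^-\in H^1(\Q_p,V_f\otimes W_E^-)\]
be the image of $\kappa_x=x^*\kappa$. To study it we need a lemma on discs. Cohomology of a disc means continuous cohomology of its finite \'etale fundamental group.

\begin{lemma}\label{lem:kummer}
Let $K/\Q_p$ be finite, and let $0\to U^+\to U\to U^-\to0$ be an exact sequence of $\Q_p$-representations of $G_K$ with $U^+(-1)$ and $U^-(n)$ unramified. Let $D$ be the closed unit disc over $K$, with coordinate $t$, and put $D'=\{|t|\le|p|\}$. If $c\in H^1(D,U)$ vanishes at infinitely many points of $D'(K)$, then $c$ vanishes on $D'_{\C_p}$.
\end{lemma}

\begin{proof}
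Let $\breve K$ be the completed maximal unramified extension of $K$, let $I$ be its Galois group, and put $s=t/p$. Kummer theory identifies $H^1(D_{\C_p},\Z_p(1))$ with the $p$-adic completion of the group $1+t\,\mathfrak m_{\C_p}\langle t\rangle$. Restriction to $D'$ maps this group into $1+ps\,\cO_{\C_p}\langle s\rangle$, which the logarithm identifies with the $p$-adically complete group $ps\,\cO_{\C_p}\langle s\rangle$. We obtain an $I$-equivariant map
\[\lambda\colon H^1(D_{\C_p},\Z_p(1))\longrightarrow ps\,\cO_{\C_p}\langle s\rangle\]
such that the restriction of any class $b$ to $D'_{\C_p}$ is the Kummer class of $\exp\lambda(b)$.

Tensor with $U(-1)$. The element $\lambda(c)\in s\,\C_p\langle s\rangle\otimes U(-1)$ is $I$-invariant. By Tate's theorem $\C_p(-n-1)^I=0$, so $(\C_p\otimes U(-1))^I=\breve K\otimes U^+(-1)$. Therefore
\[\lambda(c)=\sum_\nu h_\nu\otimes e_\nu,\qquad h_\nu\in s\,\breve K\langle s\rangle,\]
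where $(e_\nu)$ is a basis of $U^+(-1)$. After multiplying $c$ by a power of $p$, we may assume that $h_\nu\in ps\,\cO_{\breve K}\langle s\rangle$. Let $c'\in H^1(D'_{\breve K},U^+)$ be the sum of the Kummer classes of the $\exp h_\nu$, tensored with the $e_\nu$.

The class $c-c'\in H^1(D'_{\breve K},U)$ is geometrically trivial, so it comes from $H^1(\breve K,U)$. Hence $c'$ takes the same value in $H^1(\breve K,U)$ at all the given points. The map $H^1(\breve K,U^+)\to H^1(\breve K,U)$ is injective because $(U^-)^I=0$, and the Kummer map $1+p\cO_{\breve K}\to H^1(\breve K,\Q_p(1))$ is injective. So each $h_\nu$ takes one value at infinitely many points of $D'$. It is then constant, and hence zero. Thus $\lambda(c)=0$.
\end{proof}

\begin{theorem}\label{thm:local}
Outside finitely many $j$-invariants, $\kappa_x^-\neq0$ for all $x=(E,C)\in\cY(\Q_p)$ such that $E$ has good ordinary or multiplicative reduction.
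\end{theorem}

\begin{proof}
Suppose that $\kappa_{x_i}^-=0$ for infinitely many such points with distinct $j$-invariants. Since $\Q_p$ has finitely many extensions of bounded degree, they lift to points $y_i\in Y(K)$ for a single finite extension $K$. By compactness we may assume that the $y_i$ converge to some $y\in X(K)$. The reduction of $y$ is an ordinary point or a cusp.

Enlarge $K$ if necessary. On the residue disc of $y$, with the cusp removed, $V_p\cE$ has a constant unramified quotient of rank one. It is given by the connected--\'etale sequence in the first case and by Tate's uniformization in the second. It induces a constant quotient $W^-$ of $\W$, whose stalks are the $W_E^-$. Put $U=V_f\otimes W^-$, and let $\kappa^-$ be the image of $\kappa$ in cohomology with values in $U$. The image of \eqref{eq:embedding} is parabolic, so $\kappa$ vanishes on the inertia groups of the cusps. The extension defined by $\kappa^-$ therefore has trivial monodromy at the cusp, and $\kappa^-$ extends to the whole residue disc.

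The subrepresentation $U^+=V_{f,p}^+\otimes W^-$ is an unramified twist of $L(1)$, and $U/U^+$ is an unramified twist of $L(-n)$. Apply Lemma \ref{lem:kummer} to a small closed disc centred at $y$. We find that $\kappa^-$ vanishes on some closed disc $D$ over $\C_p$, which we may shrink so that it contains no cusp. In other words, the composite
\begin{equation}\label{eq:zero}
V_f^\vee\longrightarrow H^1(\bar Y,\W)\longrightarrow H^1(D,W^-)
\end{equation}
is zero.

We compare this with Faltings's $p$-adic Eichler--Shimura sequence \cite{Fa}; see \cite{RC} for the pro-\'etale formulation. Let $\omega$ be the Hodge bundle. Omitting Tate twists and the coefficients $L$, the sequence reads
\[0\to H^1(X,\omega^{-n})\otimes\C_p\to H^1(\bar Y,\W)\otimes\C_p\xrightarrow{\ \mathrm{ES}\ }H^0(X,\omega^{k})\otimes\C_p\to0.\]
The map $\mathrm{ES}$ is induced by the $n$-th power of the Hodge--Tate map $V_p\cE\otimes\widehat\cO\to\omega\otimes\widehat\cO$, followed by the natural map $H^1(\omega^n\otimes\widehat\cO)\to H^0(\omega^n\otimes\Omega^1)$. Both commute with restriction to $D$. On $D$ the Hodge--Tate map kills the multiplicative part of $V_p\cE$, so its $n$-th power factors through $W^-$. By \eqref{eq:zero}, every modular form in $\mathrm{ES}(V_f^\vee\otimes\C_p)$ vanishes on $D$, and is therefore zero. But the kernel of $\mathrm{ES}$ has a single Hodge--Tate weight, while $V_f^\vee$ has two. This is a contradiction.
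\end{proof}

\section{The parity of Selmer ranks}

\subsection{Selmer complexes}
Let $S$ be a finite set of places of $F$ containing those above $p\infty$, and let $S_f$ be its set of finite places. Let $R$ be a finite field of characteristic $p$, or a complete discrete valuation ring with such a residue field. Let $T$ be a free $R$-module of finite rank with a continuous action of $G_{F,S}$, together with $G_{F_v}$-stable direct summands $T_v^+$ for $v\in S_f$. Its Selmer complex is
\[C(T)=\mathrm{Cone}\Bigl(R\Gamma(G_{F,S},T)\longrightarrow\bigoplus_{v\in S_f}R\Gamma(F_v,T/T_v^+)\Bigr)[-1].\]
Since $p$ is odd, it has the following properties \cite[Theorem 6.3.4, \S6.7, \S\S10.1--10.2]{Nek}.
\begin{itemize}
\item[(a)] It is a perfect complex in degrees $0$ to $3$, and it commutes with reduction to the residue field.
\item[(b)] If $T^\vee(1)$ is given the orthogonal local conditions, then $C(T^\vee(1))\simeq R\Hom_R(C(T),R)[-3]$.
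\item[(c)] Call $T$ \emph{symplectic} if it has a perfect alternating equivariant pairing to $R(1)$ for which every $T_v^+$ is Lagrangian. If $T$ is symplectic and $R$ is a discrete valuation ring, the torsion submodule of $H^2(C(T))$ has a non-degenerate alternating pairing, the generalized Cassels--Tate pairing.
\end{itemize}
Define
\[\sigma(T)=\mathrm{rank}_RH^0(C(T))+\mathrm{rank}_RH^1(C(T))\in\Z/2\Z.\]

\begin{lemma}\label{lem:sigma}
If $T$ is symplectic over a discrete valuation ring with residue field $\F$, then $\sigma(T)=\sigma(T\otimes\F)$.
\end{lemma}

\begin{proof}
Let $t_i$ be the minimal number of generators of the torsion of $H^i(C(T))$. By (a),
\[\dim H^i(C(T\otimes\F))=\mathrm{rank}\,H^i(C(T))+t_i+t_{i+1}.\]
So the two sides differ by $t_0+2t_1+t_2$. Here $t_0=0$, and $t_2$ is even by (c).
\end{proof}

\subsection{Parity at an Eisenstein prime}
We impose no condition on the reduction of $E$ or on the ramification of $p$ in $F$.

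\begin{theorem}\label{thm:parity}
Suppose that $f$ is Eisenstein at the prime determined by $L$. For every number field $F$ and every elliptic curve $E/F$,
\[\dim H^1_f(F,V_{f,E})+\sum_{\ell\mid N}\sum_{v\mid\ell}h^0(F_v,V_{f,\ell}^-\otimes W_E)\equiv r_1\frac k2+r_2\pmod2.\]
\end{theorem}

\begin{proof}
Let $S$ consist of the places dividing $Np\infty$ and the places of bad reduction of $E$. Write $\cO$, $\varpi$ and $\F$ for the valuation ring, a uniformizer and the residue field of $L$.

\emph{Step 1: an integral model.} We first find a self-dual stable lattice in $W_E$. Choose a stable lattice $\Lambda$ which is maximal subject to $\Lambda\subset\Lambda^\vee$. Then $\varpi\Lambda^\vee\subset\Lambda$: if the least $e$ with $\varpi^e\Lambda^\vee\subset\Lambda$ were at least $2$, the lattice $\Lambda+\varpi^{e-1}\Lambda^\vee$ would contradict maximality. After adjoining $\sqrt\varpi$ to $L$, the lattice $T_W=\Lambda+\sqrt\varpi\Lambda^\vee$ is self-dual.

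Let $T_f\subset V_f$ be a $G_\Q$-stable lattice with its determinant pairing, and put $T_{f,\ell}^+=T_f\cap V_{f,\ell}^+$. Then $T=T_f\otimes T_W$, with $T_v^+=T_{f,\ell}^+\otimes T_W$, is symplectic. By Lemma \ref{lem:local} we have $H^0(C(T))=0$ and an exact sequence
\[0\to\bigoplus_{v\mid N}H^0(F_v,V_v^-)\to H^1(C(T))\otimes L\to H^1_f(F,V_{f,E})\to0.\]
The left side of the theorem is thus $\sigma(T)$. By Lemma \ref{lem:sigma} it equals $\sigma(\bar T_f\otimes\bar T_W)$, where the bar now denotes reduction to $\F$.

\emph{Step 2: degeneration to a direct sum.} Let $\chi$ be the mod $p$ cyclotomic character. The Eisenstein congruence says that $\bar T_f$ has semisimplification $\chi^{m+1}\oplus\chi^{-m}$. Choose a basis $e_1,e_2$ of $\bar T_f$ such that $\F e_1$ is $G_\Q$-stable. Put $R=\F[[t]]$ and
\[T'=Re_1\oplus R\,te_2\subset\bar T_f\otimes\F((t)).\]
This lattice is stable, and $t^{-1}\det$ is a perfect alternating pairing on it. Give it the local lines $T'\cap(\bar T_{f,\ell}^+\otimes\F((t)))$. Then $T'\otimes\bar T_W$ is symplectic over $R$. After inverting $t$ it is the scalar extension of $\bar T_f\otimes\bar T_W$, so the two have the same $\sigma$. By Lemma \ref{lem:sigma},
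\[\sigma(T)=\sigma\bigl((T'/tT')\otimes\bar T_W\bigr).\]

The images of $e_1$ and $te_2$ span stable lines in $T'/tT'$, so $T'/tT'=\chi^{m+1}\oplus\chi^{-m}$. Each local line of $T'$ is generated by $e_1$ or by a vector $t(e_2+ae_1)$ with $a\in\F$. It therefore reduces to one of these two summands. At $p$ it reduces to $\chi^{m+1}$: the inertia group of $\Q_p$ acts on $\bar T_{f,p}^+$ by $\chi^{m+1}$, and $\chi^{2m+1}$ is non-trivial on this group because $p$ is odd.

\emph{Step 3: an Euler characteristic.} Put $A=\chi^{m+1}\otimes\bar T_W$. By Step 2 the Selmer complex of $(T'/tT')\otimes\bar T_W$ is $C(A)\oplus C(A^\vee(1))$, with mutually orthogonal local conditions, and $A_v^+=A$ for all $v\mid p$. By (b),
\[\sigma(T)\equiv\sum_{i=0}^3\dim H^i(C(A))\pmod 2,\]
which is the parity of the Euler characteristic of $C(A)$. The local terms contribute nothing to it, since $A/A_v^+=0$ for $v\mid p$ and local Euler characteristics vanish for $v\nmid p$. By Tate's global Euler characteristic formula,
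\[\sigma(T)\equiv\sum_{v\text{ real}}\dim A^{c_v=-1}+r_2\dim A\pmod2,\]
where $c_v$ is a complex conjugation at $v$. The dimension $n+1$ of $A$ is odd. The eigenvalues of $c_v$ on $A$ are $(-1)^{m+1}(-1)^{i-m}=-(-1)^i$ for $0\le i\le n$, so $-1$ occurs $m+1=k/2$ times.
\end{proof}

\section{Elevated rank and central values}

We now prove the results stated in the introduction.

\subsection{Forms of level one}

\begin{theorem}\label{thm:levelone}
Let $f$ have level $1$ and be Eisenstein at the prime determined by $L$. For every elliptic curve $E$ over a number field $F$,
\[(-1)^{\dim H^1_f(F,V_{f,E})}=\varepsilon(V_{f,E})=(-1)^{r_1k/2+r_2}.\]
If this sign is $+1$, $[F:\Q]\le d$ and $j(E)$ lies outside the finite set $\Sigma_d$, then $\dim H^1_f(F,V_{f,E})\geq2$.
\end{theorem}

\begin{proof}
The equalities are Theorem \ref{thm:parity} and Proposition \ref{prop:root}. For $j(E)\notin\Sigma_d$ the Selmer group is non-zero, by Lemma \ref{lem:AJ} and Theorem \ref{thm:nonvanishing}.
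\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (1) is Proposition \ref{prop:generic}, and parts (2) and (3) are the case $F=\Q$ of Theorem \ref{thm:levelone}. It remains to find $(f,\mathfrak p)$. The numerator of $|B_k|/2k$ is prime to $6$. It equals $691$ for $k=12$ and $3617$ for $k=16$, and it exceeds $1$ for $k\geq20$ because then $|B_k|>2k$. Let $p$ divide it. The Eisenstein series $-B_k/2k+\sum\sigma_{k-1}(r)q^r$ reduces to a cuspidal eigenform modulo $p$, and the Deligne--Serre lifting lemma provides $f$ and $\mathfrak p$.
\end{proof}

\subsection{Diagonal classes}
Let $k=4$, let $N$ be prime and let $p\geq5$. Let $E/\Q$ be an elliptic curve with newform $g$. We assume:
\begin{equation}\label{eq:hyp}
\begin{gathered}
f\text{ is ordinary, }E\text{ has good ordinary or multiplicative reduction at }p,\\
\text{and the residual representations of $f$ and $E$ are absolutely irreducible.}
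\end{gathered}
\end{equation}
Both residual representations are then $p$-distinguished, since $\chi$ and $\chi^3$ are ramified. Put $H=V_pE\otimes L$, with its local filtration $0\to H^+\to H\to H^-\to0$ at $p$, where $H^-$ is unramified. Put
\[\cV=V_f\otimes H\otimes H(-1)=V_{f,E}\oplus V_f.\]
Correspondingly,
\begin{equation}\label{eq:factor}
L(f\otimes g\otimes g,s)=L(f\otimes\Sym^2E,s)\,L(f,s-1).
\end{equation}
Consider the two $G_{\Q_p}$-stable Lagrangian subspaces
\begin{align*}
\cV^+&=V_{f,p}^+\otimes H\otimes H(-1),\\
\mathscr F&=\bigl(V_{f,p}^+\otimes H^+\otimes H+V_{f,p}^+\otimes H\otimes H^++V_f\otimes H^+\otimes H^+\bigr)(-1).
\end{align*}

\begin{theorem}[Bertolini--Seveso--Venerucci, Hsieh]\label{thm:BSV}
Assume \eqref{eq:hyp}. If $L(f\otimes g\otimes g,3)\neq0$, there is a class $\delta\in H^1(\Q,\cV)$ such that $\res_p\delta$ comes from $H^1(\Q_p,\mathscr F)$ and does not lie in $H^1_f(\Q_p,\cV)$.
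\end{theorem}

The class $\delta$ is obtained from the specialization in weights $(4,2,2)$ of the balanced diagonal class of the Hida families through $f,g,g$. The statement is a case of \cite[Theorems A and B]{BSV}, which use the interpolation formula \cite[Theorem A]{Hs}. We check the remaining hypotheses of these theorems. The greatest common divisor of the tame levels divides $N$, so it is square-free. The local root numbers of $\cV$ away from $N$ are $+1$ by the computation in Proposition \ref{prop:root}, and the one at $N$ is then $+1$ because the central value is non-zero. Finally there is no exceptional zero, because all Frobenius weights of $\cV$ at $p$ are odd.

\begin{proposition}\label{prop:duality}
Assume \eqref{eq:hyp}, and let $x=(E,C)\in\cY(\Q)$. If $\kappa_x^-\neq0$, then $L(f\otimes g\otimes g,3)=0$.
\end{proposition}

\begin{proof}
Suppose not, and let $\delta$ be as in Theorem \ref{thm:BSV}. View $\kappa_x$ in $H^1(\Q,\cV)$. The local Tate pairings of $\kappa_x$ and $\delta$ sum to zero, and those away from $p$ vanish by Lemma \ref{lem:local}(1). So the pairing at $p$ vanishes.

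By Lemmas \ref{lem:AJ} and \ref{lem:local}(2), $\res_p\kappa_x$ comes from a class $a\in H^1(\Q_p,\cV^+)$. Let $b\in H^1(\Q_p,\mathscr F)$ map to $\res_p\delta$. Since both subspaces are Lagrangian, the pairing $\cV^+\times\mathscr F\to L(1)$ factors through a perfect pairing between the lines
\[P=\cV^+/(\cV^+\cap\mathscr F)=V_{f,p}^+\otimes W_E^-\qquad\text{and}\qquad Q=\mathscr F/(\cV^+\cap\mathscr F).\]
These characters have odd Frobenius weight, so neither is $L$ or $L(1)$. Hence $H^1(\Q_p,P)$ and $H^1(\Q_p,Q)$ are one-dimensional, and they are dual to each other.

The image of $a$ in $H^1(\Q_p,P)$ is non-zero, because it maps to $\kappa_x^-$. The image of $b$ in $H^1(\Q_p,Q)$ is non-zero, because otherwise $\res_p\delta$ would come from $H^1(\Q_p,\cV^+)$ and so lie in $H^1_f$. Thus the pairing at $p$ is non-zero, a contradiction.
\end{proof}

\subsection{The form of level five}
From now on $N=5$ and
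\[f=\eta(z)^4\eta(5z)^4=q-4q^2+2q^3+8q^4-5q^5-8q^6+6q^7+\cdots.\]
This form spans $S_4(\Gamma_0(5))$. It is positive on the imaginary axis, so $L(f,2)\neq0$. The next lemma allows the single prime $7$ to serve for the whole family.

\begin{lemma}\label{lem:seven}
If $E/\Q$ has a rational $5$-isogeny, then $E$ or its twist by $\Q(\sqrt{-7})$ has good ordinary or multiplicative reduction at $7$.
\end{lemma}

\begin{proof}
This is clear if $j(E)$ is not integral at $7$. Otherwise inertia at $7$ acts on $T_5E$ through a group of order dividing $12$, which acts faithfully on $E[5]$. The kernel of the isogeny gives a character $G_{\Q_7}\to\F_5^\times$, whose restriction to inertia has order dividing $\gcd(4,6)=2$. The determinant of $E[5]$ is unramified, so inertia acts through $\pm1$. Hence one of the two twists has good reduction. If it were supersingular, Frobenius would have characteristic polynomial $T^2+7$. This polynomial is irreducible modulo $5$, which contradicts the existence of the isogeny.
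\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The generic rank is given by Proposition \ref{prop:generic}. We discard the finitely many rational $j$-invariants with complex multiplication.

First take $p=7$. The form $f$ is ordinary, as $a_7(f)=6$. If its residual representation were reducible over $\bar\F_7$, its two characters would be unramified outside $7$, since inertia at $5$ is unipotent. By ordinarity they would be $\chi^2$ and $\chi^{-1}$, giving $a_2(f)\equiv9\pmod7$. This is false. If $E[7]$ is not absolutely irreducible then, being odd, it is reducible, and $E$ gives a rational point on the genus $3$ curve $X_0(35)$. This happens for only finitely many $j$. By Lemma \ref{lem:seven} we may therefore assume \eqref{eq:hyp}, after a quadratic twist which does not change $\Sym^2E$. Theorem \ref{thm:local}, Proposition \ref{prop:duality} and \eqref{eq:factor} now give $L(f\otimes\Sym^2E,3)=0$ outside finitely many $j$-invariants.

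Suppose that $E$ is semistable at $5$. Since $a_5(f)=-5$, the character $V_{f,5}^-$ is the unramified quadratic character $\mu$. In the unitary normalization the local parameter of $f$ is $\mu\otimes\mathrm{sp}(2)$, and for an unramified character $\nu$ the local constant of $\nu\otimes\mathrm{sp}(2r)$ is $(-\nu(5))^{2r-1}$. There are two cases.
\begin{itemize}
\item If $E$ has good reduction at $5$, then $W_E=\nu\oplus1\oplus\nu^{-1}$ with $\nu$ unramified. The root number at $5$ is $\nu(5)\cdot1\cdot\nu(5)^{-1}=1$, and $h^0(\Q_5,\mu\otimes W_E)$ is $0$ or $2$.
\item If $E$ has multiplicative reduction at $5$, then $W_E$ has parameter $\mathrm{sp}(3)$, and $V_{f,E}$ has parameter $\mu\otimes(\mathrm{sp}(4)\oplus\mathrm{sp}(2))$. The root number at $5$ is $1$, and $h^0(\Q_5,\mu\otimes W_E)=0$.
\end{itemize}
By Proposition \ref{prop:root} the global root number is $+1$. So the order of vanishing at $s=3$ is even, and hence at least $2$.

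Finally take $p=13$, and let $G=\frac1{240}+\sum\sigma_3(r)q^r$. Then
\[G(z)+25\,G(5z)=\tfrac{13}{120}+q+9q^2+\cdots\]
agrees with $f$ modulo $13$ up to $q^2$, which is the Sturm bound for $M_4(\Gamma_0(5))$. So $f$ is Eisenstein at $13$. By Theorem \ref{thm:parity} and the two cases above, $\dim H^1_f(\Q,V_{f,E})$ is even. By Lemma \ref{lem:AJ} and Theorem \ref{thm:nonvanishing}, it is positive outside finitely many $j$-invariants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Each $j$-invariant belongs to at most finitely many semistable curves. By Theorem \ref{thmB} and \eqref{eq:factor} we may therefore assume that $L(f\otimes g\otimes g,3)=0$. By the theorem of Harris and Kudla \cite{HK}, the trilinear period then vanishes on the automorphic representations of $f,g,g$. In particular $h(z)=g(z)g(5z)\in S_4(\Gamma_0(5N_E))$ is orthogonal to $f$, so its trace to $S_4(\Gamma_0(5))=\C f$ is zero.

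For $\ell\mid N_E$, the Atkin--Lehner involution $w_\ell$ acts on $g(z)$ and $g(5z)$ by the same sign, so it fixes $h$. In weight $4$ the trace removing $\ell$ from the level is $\phi\mapsto\phi+\ell^{-1}\phi|w_\ell|U_\ell$, and $w_\ell$ commutes with $U_{\ell'}$ for $\ell'\neq\ell$. Hence
\[\sum_{d\mid N_E}d^{-1}\,h|U_d=0.\]
The coefficient of $q$ in this identity is the sum in the corollary.
\end{proof}

\begin{remark}
By Proposition \ref{prop:generic}, no class defined over an open subset of the moduli space accounts for the second dimension in Theorems \ref{thmA} and \ref{thmB}. It would be very interesting to construct the cycles which the Bloch--Kato conjecture predicts for these fibres.
\end{remark}

\end{document}
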